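\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\P}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\op}{^{op}}
\newcommand{\ev}{\textnormal{ev}}
\newcommand{\Reg}{\textnormal{Reg}}
\newcommand{\Lex}{\textnormal{Lex}}
\newcommand{\DEF}{\textnormal{DEF}}
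\newcommand{\VDEF}{\V\textnormal{-}\mathbf{DEF}}
\newcommand{\VEx}{\V\textnormal{-}\mathbf{Ex}}
\DeclareMathOperator*{\colim}{colim}

\title[The Duality for Enriched Regular Theories]
{A Short Proof of the Duality for Enriched Regular Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barr and Makkai showed that a small exact category is determined by its
category of models. Lack and Tendas, following Prest--Rajani and
Kuber--Rosick\'y, extended this to a duality between small exact
$\V$-categories and definable $\V$-categories, for any symmetric monoidal
finitary variety $\V$. We give a short proof of their theorem in the same
generality. Its main point is that evaluation at an object of a definable
$\V$-category is a filtered colimit of representables, so that the definable
$\V$-category can be recovered by the Yoneda lemma. No regular or exact
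completion and no category of fractions is constructed, and the only
substantial result we quote is enriched Gabriel--Ulmer duality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The axioms of a \emph{regular theory} assert that certain equations have
solutions. There are two categorical ways to read such an axiom. If models
are seen as functors preserving finite limits, it is a morphism that they must
send to a surjection. If models are seen as objects of a locally finitely
presentable category, it is a morphism between finitely presentable objects
with respect to which they must be injective.

\begin{es}
An abelian group is divisible when it satisfies $\forall x\,\exists y\ ny=x$
for every $n\geq1$. This says that it is injective with respect to the maps
$n\colon\mathbb Z\to\mathbb Z$.
\end{es}

The first reading leads to regular and exact categories, and the second to
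\emph{definable} categories. By Barr's Embedding Theorem \cite{Bar86},
evaluation embeds a small regular category fully in the category of set-valued
functors on its models. For an exact category, Makkai \cite{Mak90} identified
the image as the functors preserving products and filtered colimits. A duality
between exact and definable categories was obtained in the additive case by
Prest and Rajani \cite{PR10}, and formulated in the ordinary case by Kuber and
Rosick\'y \cite{KR18}. Both are instances of the following result, whose terms
are explained in Section~\ref{back}.

\begin{teo}[Lack--Tendas, {\cite[Theorem~9.7]{LT}}]\label{intro}
For every symmetric monoidal finitary variety $\V$, the 2-adjunction
\[
\DEF(-,\V)\colon\VDEF\ \rightleftarrows\ \VEx\op\colon\Reg(-,\V)
\]
is a biequivalence.
\end{teo}

The theorem has two halves. They say that the evaluation functors
\[
\ev_\B\colon\B\to\DEF(\Reg(\B,\V),\V)
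\qquad\text{and}\qquad
\ev_\D\colon\D\to\Reg(\DEF(\D,\V),\V)
\]
are equivalences, for $\B$ small and exact and for $\D$ definable. In
\cite{LT} the first half uses the coregularity of $\Lex(\B,\V)$ \cite{Chi11},
codensity presentations, and the accessibility of enriched injectivity classes
\cite{LR12}. The second half is deduced from the first by constructing an
exact $\V$-category whose models form $\D$. This takes three steps: a free
regular completion \cite{GL12}, an enriched category of fractions developed
for the purpose from \cite{Ben89} and \cite{JK01}, and an exact completion
\cite{GL12}.

The proof given here uses none of these tools, and is organized around one
formula. Let $\D$ be a definable subcategory of $\L$, and write $H_A$ for the
restriction of $\L(A,-)$ to $\D$. If $D\in\D$ is a filtered colimit of
finitely presentable objects $A_i$ of $\L$, and $F\colon\D\to\V$ preserves
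filtered colimits, then
\begin{equation}\label{formula}
FD\ \cong\ \colim_i\ [\D,\V](H_{A_i},F).
\end{equation}
With $F$ fixed, \eqref{formula} implies that a definable $F$ is a quotient of
some $H_A$. With $D$ fixed, it says that $\ev_\D(D)$ is a filtered colimit of
representables. Maps out of $\ev_\D(D)$ are then computed by the Yoneda lemma,
and the second half follows directly, with no appeal to the first. The first
half needs only one more lemma, which we prove by a short induction.

Several ingredients come from earlier work, the closest being \cite{LT}. The
finitary form of Quillen's small object argument is \cite[Theorem~3.3]{LT}.
The equalizer in Proposition~\ref{key}, and its use to obtain a finitary
functor, come from \cite[Lemma~8.2]{LT}, which treats $\D=\Reg(\C,\V)$ using
weak reflections that are regular monomorphisms. What we add is that this
hypothesis is unnecessary, and that the resulting formula \eqref{formula},
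read as a statement about $D$, gives the second half. For $\V=\mathbf{Set}$,
formula \eqref{formula} is the step of \cite[Proposition~3.2.2]{KR18} that
\cite[Section~9]{LT} identifies as unjustified. The product argument in
Proposition~\ref{cover} is a variant of those in \cite{Hu92},
\cite{KR18} and \cite[Lemma~8.1]{LT}; we index the product differently, so
that accessibility is not needed. Embedding a left exact functor in a regular
one by a regular monomorphism is Barr's method \cite{Bar86}, and approximating
cell complexes by finite ones is a familiar device (compare \cite{MRV14}). The
last step of Theorem~\ref{makkai} is the standard argument behind
\cite[Lemma~1.4.9]{MR77}. All of this is proved below.

Other treatments of the first half, without enrichment, are due to Lurie
\cite[Section~2.4]{Lur} and, for $\infty$-categories, to Stefanich
\cite{Ste23}; a topos-theoretic counterpart appears in \cite{DTY26}.
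According to \cite[Remark~9.9]{LT}, the second half is also proved in
\cite[Proposition~4.3.5]{Ten19}, for a notion of definability whose agreement
with the present one rests on the category of fractions mentioned above.

Section~\ref{back} contains the definitions. We prove \eqref{formula} in
Section~\ref{weak} and apply it to $\DEF(\D,\V)$ in Section~\ref{functors}.
The two halves are then established, independently of one another, in
Sections~\ref{BM} and~\ref{duality}.

\section{Background Notions}\label{back}

Our reference for enriched categories is \cite{KelBook}. We write $\C_0$ for
the underlying category of a $\V$-category $\C$, and $C^X$ and $X\cdot C$ for
powers and copowers. An object is \emph{projective} if it is projective with
respect to regular epimorphisms, a functor is \emph{finitary} if it preserves
filtered colimits, and ``small'' includes ``essentially small''. The
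definitions in this section are those of \cite{LT}.

\begin{Def}
A symmetric monoidal closed category $\V=(\V_0,\otimes,I)$ is a
\emph{symmetric monoidal finitary quasivariety} if:
\begin{enumerate}
\item $\V_0$ is cocomplete and has a small strong generator $\P$ of finitely
presentable projective objects;
\item $I$ is finitely presentable;
\item $P\otimes P'$ is finitely presentable and projective for all
$P,P'\in\P$.
\end{enumerate}
It is a \emph{symmetric monoidal finitary variety} if $\V_0$ is also exact.
\end{Def}

We fix such a quasivariety $\V$, and assume exactness only where we say so.
The unit $I$ need not be projective. A \emph{projective power} is a power by a
projective object of $\V_0$.

\begin{lema}\label{base}
A morphism $e$ of $\V_0$ is a regular epimorphism if and only if $\V_0(P,e)$
is surjective for all $P\in\P$. Regular epimorphisms in $\V_0$ are stable
under pullbacks, products, filtered colimits, and projective powers.
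\end{lema}
\begin{proof}
The condition is necessary because each $P$ is projective. Suppose it holds,
and write $e=mq$, where $q$ is the coequalizer of the kernel pair of $e$. Then
$\V_0(P,q)$ and $\V_0(P,e)$ are surjections with the same kernel pair. So
$\V_0(P,m)$ is bijective for all $P\in\P$, and $m$ is invertible.

Stability under pullbacks, products, and filtered colimits now follows from
the case of sets. Let $e$ be a regular epimorphism and $P\in\P$. Since
$\V_0(P',[P,e])\cong\V_0(P'\otimes P,e)$ is surjective for all $P'\in\P$, the
map $[P,e]$ is a regular epimorphism. Hence for any projective $Q$ the
function $\V_0(P,[Q,e])\cong\V_0(Q,[P,e])$ is surjective, and $[Q,e]$ is a
regular epimorphism.
\end{proof}

The base $\V$ is locally finitely presentable as a closed category
\cite[Section~5]{Kel82}, so Kelly's theory of finite weighted limits applies.
These are generated by finite conical limits and powers by finitely
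presentable objects, and a $\V$-functor preserving them is called \emph{lex}.
We shall use the following facts, which make up enriched Gabriel--Ulmer
duality.

\begin{teo}[Kelly, \cite{Kel82}]\label{GU}
\leavevmode
\begin{enumerate}
\item Finite weighted limits commute with filtered colimits in $\V$.
\item A locally finitely presentable $\V$-category $\L$ is complete and
cocomplete, and $\L_0$ is locally finitely presentable with the same finitely
presentable objects. These span a small full subcategory $\L_f$ closed under
finite weighted colimits, and $X\mapsto\L(-,X)$ is an equivalence
$\L\to\Lex(\L_f\op,\V)$.
\item If $\C$ is small and has finite weighted limits, then $\Lex(\C,\V)$ is
locally finitely presentable, with pointwise limits and filtered colimits, and
the Yoneda embedding gives an equivalence $Y\colon\C\op\to\Lex(\C,\V)_f$.
\end{enumerate}
\end{teo}

\begin{Def}
A $\V$-category $\C$ is \emph{regular} if it has finite weighted limits and
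coequalizers of kernel pairs, and its regular epimorphisms are stable under
pullbacks and under powers by objects of $\P$. It is \emph{exact} if, in
addition, every equivalence relation in $\C_0$ is a kernel pair. A
$\V$-functor between regular $\V$-categories is \emph{regular} if it is lex
and preserves regular epimorphisms. The small exact $\V$-categories, regular
$\V$-functors, and $\V$-natural transformations form the 2-category $\VEx$.
\end{Def}

By Lemma~\ref{base}, $\V$ is regular. If $\C$ is regular then $\C_0$ is an
ordinary regular category, so it has image factorizations, and its regular
epimorphisms are closed under composition and finite products. An \emph{exact
fork} is a diagram $K\rightrightarrows X\to Q$ which is both a kernel pair and
a coequalizer. Any functor preserving finite limits and regular epimorphisms
preserves exact forks.

\begin{Def}
Let $\L$ be a locally finitely presentable $\V$-category and $\M$ a set of
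morphisms of $\L_f$. Write $\M$-inj for the full subcategory of those $X\in\L$
such that $\L(h,X)$ is a regular epimorphism for all $h\in\M$. This is a
\emph{definable subcategory} of $\L$, and a $\V$-category equivalent to one of
this form is \emph{definable}. A $\V$-functor between definable
$\V$-categories is \emph{definable} if it preserves products, projective
powers, and filtered colimits. With $\V$-natural transformations as 2-cells,
we obtain the 2-category $\VDEF$.
\end{Def}

For $h\in\M$, the construction $X\mapsto\L(h,X)$ preserves limits and filtered
colimits. So by Lemma~\ref{base}, $\M$-inj is closed in $\L$ under products,
projective powers, and filtered colimits.

\begin{es}\label{models}
Let $\C$ be a small regular $\V$-category and $\L=\Lex(\C,\V)$. Since
$\L(Ye,G)\cong Ge$, the regular $\V$-functors $\C\to\V$ form the definable
subcategory
\[
\Reg(\C,\V)=\{Ye\mid e\text{ a regular epimorphism of }\C\}\textnormal{-inj}.
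\]
Its products, projective powers, and filtered colimits are pointwise.
\end{es}

For a definable $\D$, we write $\DEF(\D,\V)$ for the full subcategory of
$[\D,\V]$ on the definable $\V$-functors. Since $\D$ may be large, the
hom-objects of $[\D,\V]$ are formed in an enlargement of $\V$
\cite[Sections~2.6 and~3.12]{KelBook}. We shall see that those we need lie in
$\V$.

\section{Finitary Weak Reflections}\label{weak}

In this section and the next we fix a definable subcategory $\D=\M$-inj of
$\L$. For $X\in\L$ let $H_X\colon\D\to\V$ be the restriction of $\L(X,-)$.
This defines a $\V$-functor $H\colon\L\op\to[\D,\V]$, which takes colimits in
$\L$ to pointwise limits.

We begin with the small object argument. Put
\[
\N=\{P\cdot h\mid P\in\P,\ h\in\M\},
\]
a set of morphisms $n\colon A_n\to B_n$ of $\L_f$. As
$\L_0(P\cdot h,X)\cong\V_0(P,\L(h,X))$, Lemma~\ref{base} shows that $X$ lies
in $\D$ exactly when it is injective, in the ordinary sense, with respect to
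$\N$. Define $t_X\colon X\to TX$ by the pushout
\begin{equation}\label{cells}
\begin{tikzcd}
\displaystyle\coprod_{n\in\N}\ \coprod_{A_n\to X}A_n \arrow[r]\arrow[d]
  & X\arrow[d,"t_X"]\\
\displaystyle\coprod_{n\in\N}\ \coprod_{A_n\to X}B_n \arrow[r] & TX
\end{tikzcd}
\end{equation}
in $\L_0$. Let $RX$ be the colimit of the chain $X\to TX\to T^2X\to\cdots$ of
maps $t_{T^kX}$, and let $r_X\colon X\to RX$ be the coprojection. Then $T$ and
$R$ are ordinary endofunctors of $\L_0$, and $t$ and $r$ are natural.

\begin{lema}\label{soa}
The functors $T$ and $R$ are finitary. For every $X\in\L$ the object $RX$ lies
in $\D$, and $\L(r_X,D)$ is a regular epimorphism for all $D\in\D$.
\end{lema}
\begin{proof}
Each $\L_0(A_n,-)$ is finitary, and finitary functors are closed under
colimits and composition. So $T$ and $R$ are finitary. A map $A_n\to RX$
factors through some $T^kX$, and therefore extends along $n$ to a map into
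$T^{k+1}X$. Thus $RX\in\D$.

A map from $X$ to an object of $\D$ extends along $t_X$ by injectivity, and
hence, one step at a time, along $r_X$. Applying this to $D^P\in\D$, we find
that $\V_0(P,\L(r_X,D))\cong\L_0(r_X,D^P)$ is surjective for all $P\in\P$. The
last claim follows by Lemma~\ref{base}.
\end{proof}

Let $RX\rightrightarrows SX$ be the cokernel pair of $r_X$. The functor $S$ is
a pushout of finitary functors, so it is finitary. Composing the cokernel pair
with $r_{SX}$ gives a diagram
\begin{equation}\label{fork}
X\xrightarrow{\ r_X\ }RX\rightrightarrows RSX,
\end{equation}
natural in $X\in\L_0$, in which $RX$ and $RSX$ belong to $\D$.

Given a $\V$-functor $F\colon\D\to\V$ and a morphism $a\colon X\to D$ with
$D\in\D$, we call the composite
\[
\varepsilon_a\colon[\D,\V](H_X,F)\longrightarrow[\D,\V](H_D,F)\cong FD
\]
\emph{evaluation at $a$}. Here the first map is induced by $H_a$ and the
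second is the Yoneda isomorphism. The map $\varepsilon_a$ is $\V$-natural in
$F$, and sends a transformation $\eta\colon H_X\to F$ to $\eta_D(a)$.

\begin{prop}\label{key}
For every $\V$-functor $F\colon\D\to\V$ and every $X\in\L$, the diagram
\[
[\D,\V](H_X,F)\xrightarrow{\ \varepsilon_{r_X}\ }F(RX)\rightrightarrows F(RSX)
\]
is an equalizer; in particular $[\D,\V](H_X,F)$ lies in $\V$. If $F$ is
finitary, then so is the functor $X\mapsto[\D,\V](H_X,F)$ from $\L_0$ to
$\V_0$.
\end{prop}
\begin{proof}
By Lemma~\ref{soa}, the maps $H_{RX}\to H_X$ and $H_{RSX}\to H_{SX}$ are
pointwise regular epimorphisms. The kernel pair of the first is
$H_{SX}\rightrightarrows H_{RX}$. Therefore
\[
H_{RSX}\rightrightarrows H_{RX}\to H_X
\]
is a pointwise coequalizer. Its first two terms are representable, so applying
$[\D,\V](-,F)$ gives the stated equalizer, naturally in $X$. If $F$ is
finitary then so are $FR$ and $FRS$, and equalizers commute with filtered
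colimits in $\V_0$.
\end{proof}

Since $[\D,\V](H_D,F)\cong FD$ for $D\in\D$, we obtain formula
\eqref{formula}.

\begin{cor}\label{yoneda}
Let $(a_i\colon A_i\to D)_i$ be a filtered colimit cocone in $\L$ with
$D\in\D$, and let $F\colon\D\to\V$ be finitary. Then the maps
$\varepsilon_{a_i}\colon[\D,\V](H_{A_i},F)\to FD$ form a colimit cocone in
$\V$.\qed
\end{cor}

\section{Definable $\V$-Functors}\label{functors}

Write $\E=\DEF(\D,\V)$. For $A\in\L_f$ the $\V$-functor $H_A$ is definable,
and we now show that these cover all the others.

\begin{prop}\label{cover}
For every $F\in\E$ there are $A\in\L_f$ and a pointwise regular epimorphism
$\eta\colon H_A\to F$.
\end{prop}
\begin{proof}
By an \emph{element} of an object of $\V$ we mean a morphism from $I$ to it.
The transformations $\eta\colon H_A\to F$, with $A$ in a skeleton of $\L_f$,
form a set $\Omega$ by Proposition~\ref{key}. Each $D\in\D$ is a filtered
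colimit of objects of $\L_f$, and $I$ is finitely presentable. So by
Corollary~\ref{yoneda} every element of $FD$ has the form $\eta_D(a)$ for some
$\eta\colon H_A\to F$ in $\Omega$ and some $a\colon A\to D$.

We claim that a single $\eta\in\Omega$ is surjective on elements at every
object of $\D$. If not, choose for each $\eta\in\Omega$ an object
$D_\eta\in\D$ and an element $x_\eta$ of $FD_\eta$ that $\eta$ misses. Let
$D=\prod_\eta D_\eta$, with projections $\pi_\eta$. As $F$ preserves products,
the $x_\eta$ are the components of an element $x$ of $FD$. Write
$x=\theta_D(a)$ with $\theta\in\Omega$. Then
$x_\theta=\theta_{D_\theta}(\pi_\theta a)$, contrary to the choice of
$x_\theta$.

Let $\eta$ be as in the claim. Both $H_A$ and $F$ preserve projective powers,
so $\V_0(P,\eta_D)\cong\V_0(I,\eta_{D^P})$ is surjective for all $P\in\P$ and
$D\in\D$. By Lemma~\ref{base}, each $\eta_D$ is a regular epimorphism.
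\end{proof}

\begin{prop}\label{exact}
The $\V$-category $\E$ is small and regular, with pointwise finite weighted
limits and regular epimorphisms, and it is exact if $\V_0$ is. Every $F\in\E$
has a \emph{presentation}
\begin{equation}\label{pres}
H_{A'}\twoheadrightarrow K\rightrightarrows H_A\twoheadrightarrow F
\qquad(A,A'\in\L_f)
\end{equation}
in $\E$, consisting of a regular epimorphism followed by an exact fork.
\end{prop}
\begin{proof}
In $\V$, finite weighted limits commute with products, powers, and filtered
colimits. Hence $\E$ is closed in $[\D,\V]$ under finite weighted limits.

Next let $K\rightrightarrows F\to Q$ be a pointwise exact fork with
$K,F\in\E$; we show that $Q\in\E$. By Lemma~\ref{base}, products of exact
forks in $\V$ are exact. So for a family $(D_j)$ in $\D$ the comparison map
$Q(\prod_jD_j)\to\prod_jQD_j$ is the map of coequalizers induced by the
comparison maps for $K$ and $F$, and is therefore invertible. The same
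argument applies to projective powers and to filtered colimits.

In particular, the pointwise coequalizer of a kernel pair in $\E$ lies in
$\E$. A regular epimorphism is the coequalizer of its kernel pair, so the
regular epimorphisms of $\E$ are exactly the pointwise ones. They are thus
stable under pullbacks and powers by objects of $\P$. If $\V_0$ is exact, any
equivalence relation in $\E_0$ extends to a pointwise exact fork, and so is a
kernel pair in $\E$.

To obtain \eqref{pres}, apply Proposition~\ref{cover} first to $F$ and then to
the domain $K$ of the resulting kernel pair. It follows that $F$ is the
pointwise coequalizer of a pair $H_{A'}\rightrightarrows H_A$. By
Proposition~\ref{key} there is only a set of such pairs, up to isomorphism,
and each $\E(F,F')$ is an equalizer of maps between objects of $\V$. So $\E$
is a small $\V$-category.
\end{proof}

Note that a regular $\V$-functor out of $\E$ sends \eqref{pres} to a diagram
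of the same kind, and therefore preserves the coequalizer
$H_{A'}\rightrightarrows H_A\to F$.

\section{The Theorems of Barr and Makkai}\label{BM}

Let $\C$ be a small regular $\V$-category. In this section we take
$\L=\Lex(\C,\V)$ and $\D=\Reg(\C,\V)$, defined as in Example~\ref{models}. By
Theorem~\ref{GU}, the embedding $Y$ takes finite weighted limits in $\C$ to
colimits in $\L$. In particular $P\cdot Ye\cong Y(e^P)$, so every member of
$\N$ is, up to isomorphism, the image under $Y$ of a regular epimorphism.

\begin{lema}\label{effective}
For every $X\in\L$, the diagram \eqref{fork} is an equalizer.
\end{lema}
\begin{proof}
Let $\W$ be the smallest class of morphisms of $\L_0$ which contains $Ye$ for
each regular epimorphism $e$ of $\C$, and is closed under isomorphisms and
filtered colimits in the category of arrows.

\emph{Every member of $\W$ is the equalizer of its cokernel pair.} This holds
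for $Ye$, because $Y$ takes the exact fork of $e$ to a cokernel pair and an
equalizer. The property is preserved by filtered colimits, since these commute
in $\L_0$ with pushouts and equalizers.

\emph{If $f\colon X\to Z$ is in $\W$, then so is $t_Zf$.} As $T$ is finitary,
the morphisms $f$ with $t_Zf\in\W$ are closed under filtered colimits. So we
may assume that $f=Ye\colon YC\to YC'$ for a regular epimorphism
$e\colon C'\to C$. The map $t_{YC'}$ is the filtered colimit of the maps
obtained by keeping only a finite set $s$ of summands in \eqref{cells}. Each
of these is a pushout of a finite coproduct of members of $\N$. It is
therefore of the form $Ye_s$, where $e_s\colon C_s\to C'$ is a pullback of a
finite product of regular epimorphisms. Hence $t_{YC'}\circ Ye$ is the
filtered colimit of the maps $Y(ee_s)$, and each $ee_s$ is a regular
epimorphism.

Every $X\in\L$ is a filtered colimit of representables, so $1_X\in\W$. By
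induction each map $X\to T^kX$ is in $\W$, and hence so is their colimit
$r_X$. Thus $r_X$ is the equalizer of $RX\rightrightarrows SX$. For the same
reason $r_{SX}$ is a monomorphism, so composing with it does not change the
equalizer.
\end{proof}

\begin{teo}[Barr's Embedding]\label{barr}
For every small regular $\V$-category $\C$, the $\V$-functor
$\ev_\C\colon\C\to\DEF(\Reg(\C,\V),\V)$ is regular and fully faithful.
\end{teo}
\begin{proof}
By Yoneda, $\ev_\C(C)\cong H_{YC}$, $\V$-naturally in $C$. So $\ev_\C$ does
take values in $\E$, and it is regular because finite weighted limits and
regular epimorphisms in $\E$ are pointwise. It remains to see that $H$ is
fully faithful. For $X,Z\in\L$, the composite
\[
\L(Z,X)\xrightarrow{\ H\ }[\D,\V](H_X,H_Z)
\xrightarrow{\ \varepsilon_{r_X}\ }\L(Z,RX)
\]
is $\L(Z,r_X)$. Both this composite and $\varepsilon_{r_X}$ are equalizers of
$\L(Z,RX)\rightrightarrows\L(Z,RSX)$, by Lemma~\ref{effective} and
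Proposition~\ref{key} respectively. Hence the first map is invertible.
\end{proof}

\begin{teo}[Makkai's Image Theorem]\label{makkai}
If $\C$ is small and exact, then $\ev_\C$ is an equivalence.
\end{teo}
\begin{proof}
We must show that each $F\in\E$ is in the essential image. Every object of
$\L_f$ is representable, so $F$ has a presentation
\[
\ev_\C(C')\twoheadrightarrow K\rightrightarrows\ev_\C(C)\twoheadrightarrow F.
\]
By Theorem~\ref{barr}, the induced map $\ev_\C(C')\to\ev_\C(C\times C)$ comes
from a morphism $C'\to C\times C$. Let $\Gamma\rightarrowtail C\times C$ be
its image. Since $\ev_\C$ preserves image factorizations,
$\ev_\C(\Gamma)\cong K$ as relations on $\ev_\C(C)$. A fully faithful lex
functor reflects equivalence relations, so $\Gamma$ is one, and by exactness
there is an exact fork $\Gamma\rightrightarrows C\to Q$. This is preserved by
$\ev_\C$, whence $F\cong\ev_\C(Q)$.
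\end{proof}

\section{Duality for Definable $\V$-Categories}\label{duality}

We return to an arbitrary definable subcategory $\D=\M$-inj of $\L$, with
$\E=\DEF(\D,\V)$. From now on $H$ denotes the lex $\V$-functor
$\L_f\op\to\E$ given by $A\mapsto H_A$. For $D\in\D$, let
$\widehat D=\ev_\D(D)\colon\E\to\V$ be the $\V$-functor $F\mapsto FD$. It is
regular by Proposition~\ref{exact}, and $\widehat DH$ is the restriction of
$\L(-,D)$ to $\L_f\op$.

\begin{lema}\label{restrict}
For every $D\in\D$ and every $\V$-functor $G\colon\E\to\V$, restriction along
$H$ is an isomorphism
\[
[\E,\V](\widehat D,G)\ \cong\ [\L_f\op,\V](\widehat DH,GH).
\]
\end{lema}
\begin{proof}
Choose a filtered colimit cocone $(a_i\colon A_i\to D)_i$ with $A_i\in\L_f$.
We have
\[
\widehat D\cong\colim_i\ \E(H_{A_i},-)
\qquad\text{and}\qquad
\widehat DH\cong\colim_i\ \L_f(-,A_i),
\]
the first by Corollary~\ref{yoneda} and the second by the definition of finite
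presentability. In both cases the $i$-th coprojection corresponds, under
Yoneda, to the element $a_i$ of $\widehat D(H_{A_i})=\L(A_i,D)$. So both
hom-objects in the statement are limits of the diagram
$i\mapsto G(H_{A_i})$, and in both the $i$-th projection takes the component
at $H_{A_i}$ and evaluates it at $a_i$. Restriction along $H$ commutes with
these projections, and is therefore invertible.
\end{proof}

\begin{teo}\label{recover}
For every definable $\V$-category $\D$, the $\V$-functor
$\ev_\D\colon\D\to\Reg(\DEF(\D,\V),\V)$ is an equivalence.
\end{teo}
\begin{proof}
The statement is invariant under equivalence, so we may take $\D\subseteq\L$
as above. For $D,D'\in\D$ consider the composite
\[
\D(D,D')\longrightarrow[\E,\V](\widehat D,\widehat{D'})
\longrightarrow[\L_f\op,\V](\L(-,D),\L(-,D')).
\]
It is invertible by Theorem~\ref{GU}(2), and the second map is invertible by
Lemma~\ref{restrict}. Thus $\ev_\D$ is fully faithful.

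Now let $G\colon\E\to\V$ be regular. Then $GH$ is lex, so $GH\cong\L(-,X)$ for
some $X\in\L$ by Theorem~\ref{GU}(2). For $h\in\M$, the morphism $H_h$ is a
regular epimorphism of $\E$, by the very definition of $\D$. Hence
$\L(h,X)\cong G(H_h)$ is a regular epimorphism, and $X\in\D$. By
Lemma~\ref{restrict}, the isomorphism $\widehat XH\cong GH$ extends to a
$\V$-natural transformation $\alpha\colon\widehat X\to G$, which is then
invertible at every $H_A$. By \eqref{pres}, each $F\in\E$ is the coequalizer
of a pair $H_{A'}\rightrightarrows H_A$, and this coequalizer is preserved by
the regular $\V$-functors $\widehat X$ and $G$. So $\alpha_F$ is invertible,
and $G\cong\widehat X$.
\end{proof}

We can now put the two halves together.

\begin{proof}[Proof of Theorem~\ref{intro}]
Assume that $\V_0$ is exact. By Proposition~\ref{exact}, $\DEF(\D,\V)$ is
small and exact for each definable $\D$. By Example~\ref{models},
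$\Reg(\B,\V)$ is definable for each small exact $\B$. In both $\V$-categories
the relevant structure is pointwise, and so is preserved by precomposition.
Thus $\DEF(-,\V)$ and $\Reg(-,\V)$ are 2-functors between $\VDEF$ and
$\VEx\op$. Exchanging the two variables gives a 2-natural isomorphism
\[
\VDEF(\D,\Reg(\B,\V))\ \cong\ \VEx(\B,\DEF(\D,\V)),
\]
which is the 2-adjunction of the statement. Its unit and counit have
components $\ev_\D$ and $\ev_\B$, and these are equivalences of
$\V$-categories by Theorems~\ref{recover} and~\ref{makkai}. Their
pseudo-inverses preserve all limits and colimits, so they are equivalences in
$\VDEF$ and $\VEx$ respectively. The 2-adjunction is therefore a
biequivalence.
\end{proof}

\begin{obs}
Exactness of $\V_0$ was used only to make $\DEF(\D,\V)$ exact, so
Theorems~\ref{barr}, \ref{makkai} and~\ref{recover} hold over every symmetric
monoidal finitary quasivariety. In particular, over such a base every
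definable $\V$-category is equivalent to $\Reg(\C,\V)$ for a small regular
$\C$, namely $\C=\DEF(\D,\V)$. This recovers \cite[Proposition~9.6]{LT}, the
result for which enriched categories of fractions were introduced there.
\end{obs}

\begin{thebibliography}{99}

\bibitem{Bar86} M. Barr, \emph{Representation of categories}, J. Pure Appl.
Algebra 41 (1986), 113--137.

\bibitem{Ben89} J. B\'enabou, \emph{Some remarks on 2-categorical algebra I},
Bull. Soc. Math. Belg. S\'er. A 41 (1989), 127--194.

\bibitem{Chi11} D. Chikhladze, \emph{Barr's embedding theorem for enriched
categories}, J. Pure Appl. Algebra 215 (2011), 2148--2153.

\bibitem{DTY26} I. Di Liberti, U. Tarantino, and L. Ye, \emph{Conceptual
completeness for subgeometric logics}, arXiv:2607.02250 (2026).

\bibitem{GL12} R. Garner and S. Lack, \emph{Lex colimits}, J. Pure Appl.
Algebra 216 (2012), 1372--1396.

\bibitem{Hu92} H. Hu, \emph{Dualities for accessible categories}, in Category
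Theory 1991, CMS Conf. Proc. 13, Amer. Math. Soc., 1992, 211--242.

\bibitem{JK01} G. Janelidze and G. M. Kelly, \emph{A note on actions of a
monoidal category}, Theory Appl. Categ. 9 (2001), 61--91.

\bibitem{KelBook} G. M. Kelly, \emph{Basic Concepts of Enriched Category
Theory}, London Math. Soc. Lecture Note Ser. 64, Cambridge University Press,
1982.

\bibitem{Kel82} G. M. Kelly, \emph{Structures defined by finite limits in the
enriched context, I}, Cahiers Topologie G\'eom. Diff\'erentielle 23 (1982),
3--42.

\bibitem{KR18} A. Kuber and J. Rosick\'y, \emph{Definable categories}, J. Pure
Appl. Algebra 222 (2018), 1006--1025.

\bibitem{LR12} S. Lack and J. Rosick\'y, \emph{Enriched weakness}, J. Pure
Appl. Algebra 216 (2012), 1807--1822.

\bibitem{LT} S. Lack and G. Tendas, \emph{Enriched regular theories}, J. Pure
Appl. Algebra 224 (2020), 106268. Numbering refers to arXiv:1907.02301.

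\bibitem{Lur} J. Lurie, \emph{Ultracategories}, preprint, 2018.

\bibitem{Mak90} M. Makkai, \emph{A theorem on Barr-exact categories, with an
infinitary generalization}, Ann. Pure Appl. Logic 47 (1990), 225--268.

\bibitem{MR77} M. Makkai and G. E. Reyes, \emph{First Order Categorical
Logic}, Lecture Notes in Math. 611, Springer, 1977.

\bibitem{MRV14} M. Makkai, J. Rosick\'y, and L. Vok\v{r}\'inek, \emph{On a fat
small object argument}, Adv. Math. 254 (2014), 49--68.

\bibitem{PR10} M. Prest and R. Rajani, \emph{Structure sheaves of definable
additive categories}, J. Pure Appl. Algebra 214 (2010), 1370--1383.

\bibitem{Ste23} G. Stefanich, \emph{Derived $\infty$-categories as exact
completions}, arXiv:2310.12925 (2023).

\bibitem{Ten19} G. Tendas, \emph{Enriched regular theories}, Master's thesis,
Macquarie University, 2019.

\end{thebibliography}

\end{document}
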